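\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\skein}{\mathscr{S}}
\newcommand{\ptorus}{\Sigma_{1,1}}
\newcommand{\hsphere}{\Sigma_{0,4}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Azumaya loci of skein algebras of small surfaces by deformation}
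\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem on the representations and Azumaya loci of the
Kauffman bracket skein algebras of the one-punctured torus and the four-punctured sphere
at roots of unity. A count of equations shows that every irreducible representation for
the sphere moves in a family. It is therefore enough to work where some curve acts
diagonalizably, and there a pair of raising and lowering operators gives the answer. The
torus is a special case of the sphere. No explicit matrices or computer calculations are
needed.
\end{abstract}

\maketitle

\section{Introduction}

For an oriented surface $\Sigma$ and $q\in\cx^\times$, the Kauffman bracket skein algebra
$\skein_q(\Sigma)$ of Przytycki \cite{Pr} and Turaev \cite{Tu} is the span of framed links
in $\Sigma\times(-1,1)$ subject to
\[
L_\times=qL_0+q^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-q^2-q^{-2})L,
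\]
where $L_0,L_\infty$ are the two smoothings of a crossing of $L_\times$. The product is
stacking. Throughout, $q$ is a root of unity and representations are finite dimensional.

In this situation $S=\skein_q(\Sigma)$ is a finitely generated domain and a finite module
over its center $Z$ \cite{PS2,FKL1}. Its rank over $Z$ is $D^2$, where $D$ is the
\emph{PI degree}. If $Z$ acts by scalars in a representation, the resulting point of
$\cZ=\MaxSpec Z$ is called its \emph{classical shadow}. The \emph{Azumaya locus}
$\cA\subset\cZ$ consists of the shadows of the irreducible representations of dimension
$D$. The following facts hold for any such algebra.

\begin{thm}[See {\cite[Chapter III.1]{BG}}]\label{thm-general}
Each point of $\cZ$ is the shadow of at least one and at most finitely many irreducible
representations, up to isomorphism. They have dimension $D$ if the point is in $\cA$, and
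smaller dimension otherwise. The set $\cA$ is open and dense, and $S$ restricts to an
Azumaya algebra over it.
\end{thm}

There is a finite surjection $\pi:\cZ\to\cX$, recalled in Section~\ref{sec-skein}, onto the
$SL_2$-character variety of $\Sigma$ or a finite quotient of it. The \emph{fully Azumaya
locus} is the set of points of $\cX$ whose preimages all lie in $\cA$. Fixing the values of
the peripheral curves cuts $\cZ$ and $\cX$ into \emph{slices}.

This paper gives a new proof of the following theorem about the one-punctured torus
$\ptorus$ and the four-punctured sphere $\hsphere$.

\begin{thm}[Yu \cite{Yu}]\label{thm-main}
Let $q$ be a root of unity, and let $\Sigma$ be $\ptorus$ or $\hsphere$.
\begin{enumerate}
\item Every point of $\cZ$ is the classical shadow of a representation of dimension $D$.
\item If $D\ge3$, the fully Azumaya locus is the union of the smooth loci of the slices of
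$\cX$.
\item For $\ptorus$, the Azumaya locus equals the smooth locus of $\cZ$.
\item For $\hsphere$, the Azumaya locus is strictly larger than the smooth locus of $\cZ$.
The irreducible components of its complement are all but one of those of the singular
locus.
\end{enumerate}
\end{thm}

Part (1) is Proposition~\ref{prop-exist}, and the rest is Theorems~\ref{thm-sphere}
and~\ref{thm-torus}. The condition $D\ge3$ means $q^4\ne1$ for $\ptorus$ and $q^8\ne1$ for
$\hsphere$. It is the standing assumption of \cite[Sections 4 and 6]{Yu}. We need it only
for (2), which is false without it (Remark~\ref{rem-small}).

The proof in \cite{Yu} constructs a $D$-dimensional representation over each point and
tests it for reducibility. Much of the work occurs at the \emph{exceptional} points, where
the central element attached to every essential curve equals $\pm2$. These points are
classified, with computer assistance for the sphere, and several families of matrices with
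Jordan blocks are built and analyzed for them. Our main observation is that the exceptional
points never have to be examined. For the sphere there are only finitely many, and a
dimension count shows that the complement of $\cA$ has no isolated points
(Lemma~\ref{lem-deform}). So this complement is the closure of its non-exceptional part.
The same principle gives the singular points of the slices. The torus then follows by
specializing parameters. Unlike \cite{Yu}, we do not obtain formulas for the representations
in (1).

Several ingredients come from earlier work. Away from the exceptional points we use the
eigenspace decomposition underlying the constructions of Havl\'i\v{c}ek--Po\v{s}ta
\cite{HP}, Takenov \cite{Tak} and Yu. In the language of the Askey--Wilson algebra it goes
back to Zhedanov \cite{Zh}; see Huang \cite{Hu} for roots of unity. The proof of
Lemma~\ref{lem-center} adapts an argument with closed walks from \cite{Yu}. The dimension
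count is the usual one for algebras defined by a potential; compare \cite{Gi,EG}. The
passage from the sphere to the torus appears in \cite{BP,Bou}. Finally,
Frohman, Kania-Bartoszynska and L\^e \cite{FKL3} proved one inclusion of (2) for all
surfaces using Poisson orders, and related results are in \cite{LY,KK}. We use none of these
results on Azumaya loci, and no result of \cite{Yu}.

\section{Kauffman bracket skein algebra}\label{sec-skein}

\subsection{Roots of unity}

We follow the notation of \cite{FKL1,Yu} and put $n=\ord(q^2)$, $N=\ord(q^4)$ and
$\epsilon=q^{N^2}$. Checking odd and even $N$ separately gives $(-q^2)^N=-\epsilon^2$. For
$a\in\cx^\times$ write
\[
[a]=a+a^{-1}.
\]
The Chebyshev polynomial $T_N$ is determined by $T_N([a])=[a^N]$. Differentiating, we get
\begin{equation}\label{eq-Tprime}
T_N'([a])=0\iff a^{2N}=1\text{ and }a^2\ne1.
\end{equation}

\subsection{Center of the skein algebra}

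Let $X=\skein_\epsilon(\Sigma)$ if $n$ is odd. If $n$ is even, let $X$ be the subalgebra of
$\skein_\epsilon(\Sigma)$ spanned by the links that are null-homologous mod $2$ once the
punctures are filled in.

\begin{theorem}[\cite{BW,FKL1,FKL2}]\label{thm-center}
There is an algebra embedding $\Phi:\skein_\epsilon(\Sigma)\to\skein_q(\Sigma)$ sending each
simple closed curve $\alpha$ to $T_N(\alpha)$. The center $Z$ is generated by $\Phi(X)$ and
the peripheral curves. The PI degree is $n$ for $\ptorus$ and $N$ for $\hsphere$.
\end{theorem}

We set $\cX=\MaxSpec X$, and $\pi:\cZ\to\cX$ is the map induced by $\Phi$.

\subsection{Existence of representations}

Part (1) of Theorem~\ref{thm-main} holds for every surface, by a standard lattice argument.

\begin{proposition}\label{prop-exist}
Every $\zeta\in\cZ$ is the classical shadow of a representation of dimension $D$. Such a
representation is irreducible if and only if $\zeta\in\cA$.
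\end{proposition}

\begin{proof}
Take an irreducible curve in $\cZ$ that contains $\zeta$ and meets $\cA$. Normalize it and
complete at a point above $\zeta$. This gives a homomorphism $Z\to O=\cx[[\tau]]$ that
reduces to $\zeta$ modulo $\tau$ and sends the generic point into $\cA$. With
$F=\cx((\tau))$, the algebra $S\otimes_ZF$ is central simple of dimension $D^2$. It is
isomorphic to $M_D(F)$, since $F$ has trivial Brauer group \cite[Chapter X]{Se}. Let
$\Lambda$ be the $(S\otimes_ZO)$-submodule of $F^D$ generated by a basis. It is finitely
generated over $O$, hence free of rank $D$. Then $\Lambda/\tau\Lambda$ has dimension $D$ and
shadow $\zeta$. The last assertion follows from Theorem~\ref{thm-general}.
\end{proof}

\section{Skein algebra of the four-punctured sphere}

In this section and the next, $\Sigma=\hsphere$ and $t=q^2$. Thus $t^2$ has order $N=D$.

\subsection{Presentation}

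Let $p_1,\dots,p_4$ be the peripheral curves, and put
\[
c_x=p_1p_2+p_3p_4,\quad c_y=p_1p_4+p_2p_3,\quad c_z=p_1p_3+p_2p_4,\quad
\gamma=p_1p_2p_3p_4+\textstyle\sum_ip_i^2.
\]
Choose curves $x,y$ that meet twice and enclose the punctures $\{1,2\}$ and $\{1,4\}$
respectively. Resolving the crossings gives
\begin{equation}\label{eq-resolve}
xy=tz+t^{-1}z'+c_z,
\end{equation}
where $z,z'$ are curves enclosing $\{1,3\}$. Define
\begin{align*}
F_z&=txy-t^{-1}yx-(t^2-t^{-2})z-(t-t^{-1})c_z,\\
\Omega&=t^2x^2+t^{-2}y^2+t^2z^2-txyz+tc_xx+t^{-1}c_yy+tc_zz.
\end{align*}
The substitution $x\to y\to z\to x$, applied also to the subscripts of $c$, sends $F_z$ to
$F_x$, $F_x$ to $F_y$, and $\Omega$ to $\Omega'$; we take this as the definition of
$F_x,F_y,\Omega'$. By \cite{BP} (with signs as dictated by \eqref{eq-resolve}), $S$ is the
$\cx[p_1,\dots,p_4]$-algebra with generators $x,y,z$ and relations
\begin{equation}\label{eq-pres}
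F_x=F_y=F_z=0,\qquad \Omega+\gamma=[t]^2.
\end{equation}

The element $\Omega$ is the Casimir element of \cite{Zh}. We recall why it is central.

\begin{lemma}\label{lem-casimir}
The relations $F_x=F_y=F_z=0$ alone imply that $\Omega=\Omega'$ and that $\Omega$ commutes
with $x,y,z$.
\end{lemma}

\begin{proof}
In the free algebra on $x,y,z$ we have
\begin{align*}
\Omega'-\Omega&=F_zz-yF_y,\\
x\Omega'-\Omega x&=(tF_zy+t^{-1}yF_z+c_yF_z)-(tzF_y+t^{-1}F_yz+c_zF_y).
\end{align*}
The lemma follows from these identities and their cyclic permutations.
\end{proof}

\subsection{Center at a root of unity}

For an essential curve $\alpha$, let $A_\alpha=\epsilon^2T_N(\alpha)$. We write $w_i$ for
$p_i$ regarded as a coordinate on $\cZ$, and $W_i=T_N(w_i)$. Let $C_x,C_y,C_z,\Gamma$ be
obtained from $c_x,c_y,c_z,\gamma$ by substituting $W_i$ for $p_i$. Here
$X=\skein_\epsilon(\hsphere)$, so \eqref{eq-pres} at $q=\epsilon$ shows that $\cX$ is the
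hypersurface
\[
G:=A_x^2+A_y^2+A_z^2-A_xA_yA_z+C_xA_x+C_yA_y+C_zA_z+\Gamma-4=0
\]
in the coordinates $(A_x,A_y,A_z,W)\in\cx^7$. For each fixed $W$ the cubic $G$ is
irreducible: a linear factor would involve only one of $A_x,A_y,A_z$, and $G$ does not vanish
identically when one of them is fixed. By Theorem~\ref{thm-center}, $\cZ$ is a
six-dimensional subvariety of $\cx^7$ with coordinates $(A_x,A_y,A_z,w)$. It is therefore
the hypersurface $G=0$, and $\pi$ identifies the slice at $w$ with the slice at $W$.

The variety $\cX$ is the character variety of $\hsphere$ \cite{Bul,PS,FKL1}. The character
of $r:\pi_1(\hsphere)\to SL_2$ has $A_\alpha=-\tr r(\alpha)$ and $W_i=-\tr r(p_i)$.
Orientation-preserving diffeomorphisms act on $S$, hence on $\cZ$ and $\cX$. They permute
the $p_i$, and they are transitive on essential curves. A subset preserved by them will be
called \emph{invariant}.

Let $\kappa(a,b,\ell)=a^2+b^2+\ell^2+ab\ell-4$, so that
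$\kappa([a],[b],\ell)=(\ell+[ab])(\ell+[a/b])$. Comparing coefficients of $\ell$ gives the
classical identity (compare \cite{BeG})
\begin{equation}\label{eq-P}
P_w(\ell):=\kappa(w_1,w_2,\ell)\kappa(w_3,w_4,\ell)
=(\ell^2-4)(\ell^2+c_x\ell+\gamma-4)+c_y^2+\ell c_yc_z+c_z^2 .
\end{equation}
The partial derivatives of $G$ in $A_y$ and $A_z$ are $G_y=2A_y-A_xA_z+C_y$ and
$G_z=2A_z-A_xA_y+C_z$. Completing the square and using \eqref{eq-P} with $W$ in place of
$w$, we obtain
\begin{equation}\label{eq-square}
G_y^2+A_xG_yG_z+G_z^2+(A_x^2-4)G=P_W(A_x).
\end{equation}
When $w$ and $A_x\ne\pm2$ are fixed, $G=0$ is a conic in the $(A_y,A_z)$-plane with
nondegenerate quadratic part. Its center is the unique solution of $G_y=G_z=0$. A point of
$\cZ$ with $A_x\ne\pm2$ and $G_y=G_z=0$ will be called \emph{centered}.

From now on we write $w_i=[\eta_i]$ and $\mu_i=\eta_i^N$, so that $W_i=[\mu_i]$. Each
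$\eta_i$ is determined up to inversion. The \emph{list} of $w$ consists of the eight entries
\[
\eta_1^{\pm1}\eta_2^{\pm1},\qquad \eta_3^{\pm1}\eta_4^{\pm1},
\]
counted with multiplicity. They form four pairs $e^{\pm1}$. The four roots of $P_w$ are the
numbers $-[e]$, and those of $P_W$ are the numbers $-[e^N]$.

\subsection{Exceptional points}

As in \cite{Yu}, a point of $\cZ$ is \emph{exceptional} if $A_\alpha=\pm2$ for every
essential curve $\alpha$. The next lemma is all that we need to know about such points.

\begin{lemma}\label{lem-compare}
Let $M,M'\subset\cZ$ be closed invariant subsets without isolated points. If they agree on
the open set $A_x\ne\pm2$, then $M=M'$.
\end{lemma}

\begin{proof}
By invariance, $M$ and $M'$ agree away from the exceptional points. It suffices to show that
these are finite in number. Applying $\Phi$ to \eqref{eq-resolve} at $q=\epsilon$ gives
$A_xA_y=A_z+A_{z'}+C_z$. Hence $C_z$ takes finitely many values on exceptional points. So do
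$C_x$ and $C_y$ by symmetry, and so does $\Gamma$ because $G=0$. By \eqref{eq-P} there are
finitely many possibilities for $P_W$. The same then holds for $\mu_1\mu_2^{\pm1}$ and
$\mu_3\mu_4^{\pm1}$, and therefore for $w$.
\end{proof}

\subsection{Singularities}

\begin{definition}
Let $\omega^N=1$. The set $\cY_0(\omega)\subset\cZ$ consists of the points for which $\eta$
can be chosen so that $\eta_1\eta_2\eta_3\eta_4=\omega$ and the character is that of
$r(p_j)=-\diag(\mu_j,\mu_j^{-1})$. For $1\le i\le4$, the set $\cY_i(\omega)$ consists of the
points for which $\eta$ can be chosen so that $\eta_i^2=\omega$ and the character is that of
a representation with $r(p_i)=-\mu_iI$. Put
\[
\cY(\omega)=\bigcup_{i=0}^4\cY_i(\omega),\qquad \cB=\bigcup_{\omega\ne1}\cY(\omega).
\]
\end{definition}

The set $\cB$ is the one denoted $\cA^c$ in \cite{Yu}. Each $\cY(\omega)$ is invariant and
equals $\cY(\omega^{-1})$. On $\cY_i(\omega)$ with $i\ge1$, and on $\cY_0(\omega)$ with any
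choice of $i$, we have
\begin{equation}\label{eq-coord}
A_\alpha=-[\mu_i\mu_j]\quad\text{if $\alpha$ encloses the punctures $i$ and $j$.}
\end{equation}
Every $\eta$ satisfying the defining equation gives exactly one point; for $i\ge1$ this is
because the three boundary traces of a pair of pants are arbitrary. So $\cY_0(\omega)$ is
the image of $(\cx^\times)^3$ under a finite map, and each other $\cY_i(\omega)$ is one or
two copies of $\cx^3$. All these sets are closed of pure dimension $3$.

\begin{lemma}\label{lem-list}
Suppose $\zeta\in\cZ$ has $A_x=-[m]$ with $m^2\ne1$. Then $\zeta\in\cY(\omega)$ if and only
if $\zeta$ is centered and two entries of its list are $N$-th roots of $m$ with ratio
$\omega$.
\end{lemma}

\begin{proof}
On $\cY_0(\omega)\cup\cY_1(\omega)$, formula \eqref{eq-coord} with $i=1$ gives
\[
G_y=-[\mu_1\mu_4]+[\mu_1/\mu_4]+[\mu_2\mu_3]-[\mu_1^2\mu_2\mu_3].
\]
This vanishes both when $\mu_1\mu_2\mu_3\mu_4=1$ and when $\mu_1^2=1$. By permuting the
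punctures, $G_y=G_z=0$ on all of $\cY(\omega)$. A centered point is determined by $A_x$ and
$w$. It remains to show that the condition on the list holds exactly when some point of
$\cY(\omega)$ has the same $A_x$ and $w$ as $\zeta$.

Two entries that are $N$-th roots of $m$ are not inverse to each other. Inverting some of
the $\eta_j$ only permutes the list, and it brings the two entries to one of the forms
\[
\{\eta_1\eta_2,\ \eta_3^{-1}\eta_4^{-1}\},\qquad
\{\eta_i\eta_j,\ \eta_i^{-1}\eta_j\}\quad\text{with }\{i,j\}=\{1,2\}\text{ or }\{3,4\}.
\]
The ratio $\omega^{\pm1}$ is $\eta_1\eta_2\eta_3\eta_4$ or $\eta_i^2$. So $\eta$ defines a
point of $\cY_0(\omega)$ or $\cY_i(\omega)$, which has $A_x=-[m]$ by \eqref{eq-coord}.
Conversely, for a point of $\cY_0(\omega)$ or $\cY_i(\omega)$ with $A_x=-[m]$, the
corresponding displayed entries, or their inverses, are $N$-th roots of $m$ with ratio
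$\omega^{\pm1}$.
\end{proof}

Part (1) below is known \cite{BeG,CL}. We include the proof because it is now very short.

\begin{proposition}\label{prop-sing}
\begin{enumerate}
\item A point of $\cZ$ is singular in its slice if and only if it lies in some
$\cY(\omega)$.
\item The singular locus of $\cZ$ is $\cB\cup\cY_0(1)$. Its irreducible components are those
of $\cB$ and one more, namely $\cY_0(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The points that are singular in their slices form an invariant set. It is cut out by
four equations in $\cx^7$, so it has no isolated points. By Lemma~\ref{lem-compare} we may
assume $A_x=-[m]$ with $m^2\ne1$. In the coordinates $A_x,G_y,G_z$, the slice has equation
$G_y^2+A_xG_yG_z+G_z^2=P_W(A_x)$ by \eqref{eq-square}. So a point is singular exactly when
it is centered and $A_x$ is a multiple root of $P_W$. The latter means that two entries of
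the list are $N$-th roots of $m$. Now apply Lemma~\ref{lem-list}.

(2) A singular point of $\cZ$ is singular in its slice, so we only have to examine the sets
$\cY_i(\omega)$. On $\cY_0(\omega)$, the functions $G_y$, $G_z$, $\kappa(W_1,W_2,A_x)$ and
$\kappa(W_3,W_4,A_x)$ all vanish. By \eqref{eq-square}, $G$ vanishes to second order on the
dense subset $A_x\ne\pm2$. Hence all points of $\cY_0(\omega)$ are singular.

By symmetry it remains to consider $\cY_1(\omega)$. There $W_1=2\mu_1$ and
$(A_x,A_y,A_z)=-\mu_1(W_2,W_4,W_3)$, with $\mu_1=\pm1$. Substitution gives
\[
\frac{\partial G}{\partial w_1}=-\mu_1\kappa(W_2,W_3,-\mu_1W_4)\,T_N'(w_1),\qquad
\frac{\partial G}{\partial w_j}=0\quad(j\ne1).
\]
If $\omega\ne1$, the point is singular by \eqref{eq-Tprime}. If $\omega=1$, it is singular
only if $\kappa(W_2,W_3,-[\mu_1\mu_4])=0$. In that case, after inverting $\eta_2$ or $\eta_3$
as needed, we have $\mu_1\mu_2\mu_3\mu_4=1$. By \eqref{eq-coord} the point then lies in some
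$\cY_0(\omega')$. This proves the first assertion.

Finally, $\cY_0(1)$ is irreducible, and all our sets have pure dimension $3$. The point of
$\cY_0(1)$ given by $\eta=(2,3,5,1/30)$ is not in $\cB$, since no positive real number is a
root of unity other than $1$. The second assertion follows.
\end{proof}

\section{Representations for the four-punctured sphere}

\begin{theorem}\label{thm-sphere}
For every root of unity $q$, the Azumaya locus of $\skein_q(\hsphere)$ is
$\cZ\setminus\cB$. In particular, Theorem~\ref{thm-main}(4) holds. If $N\ge3$, the fully
Azumaya locus is the union of the smooth loci of the slices of $\cX$.
\end{theorem}

\begin{proof}
The sets $\cZ\setminus\cA$ and $\cB$ are closed and invariant. They agree where
$A_x\ne\pm2$ by Proposition~\ref{prop-generic} below. The first has no isolated points by
Lemma~\ref{lem-deform} below, and the second has pure dimension $3$ or is empty. So they are
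equal by Lemma~\ref{lem-compare}, and Proposition~\ref{prop-sing}(2) gives
Theorem~\ref{thm-main}(4).

If $\xi\in\cX$ is smooth in its slice, no preimage lies in $\cB$, by
Proposition~\ref{prop-sing}(1). Otherwise some preimage lies in some $\cY_i(\omega)$, and we
are done unless $\omega=1$. In that case multiply $\eta_i$ (or $\eta_1$, if $i=0$) by $t^2$.
This does not change the $\mu_j$, so it gives another preimage of $\xi$. The new point lies
in $\cY(t^2)$ or $\cY(t^4)$, and hence in $\cB$ when $N\ge3$.
\end{proof}

\subsection{Deforming irreducible representations}

\begin{lemma}\label{lem-deform}
The set $\cZ\setminus\cA$ has no isolated points.
\end{lemma}

\begin{proof}
A point $\zeta\notin\cA$ is the shadow of an irreducible representation $\rho$ of some
dimension $d<N$. Write $M_d=M_d(\cx)$, and let $U\subset M_d^3\times\cx^4$ be the open set
of tuples $(x,y,z,w)$ such that $x,y,z$ generate $M_d$. By Burnside's theorem, the
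irreducible representations on $\cx^d$ form the closed subset $\mathcal R\subset U$ defined
by \eqref{eq-pres}. We count the equations needed to define $\mathcal R$.

At each point of $U$, the linear map
\[
M_d^3\to\mathfrak{sl}_d,\qquad (f_1,f_2,f_3)\mapsto[x,f_1]+[y,f_2]+[z,f_3]
\]
is surjective. Indeed, a matrix orthogonal to its image under the trace form commutes with
$x,y,z$ and so is scalar. The kernels therefore form a vector bundle over $U$ of rank
$3d^2-(d^2-1)=2d^2+1$. The identity
\[
[x,F_x]+[y,F_y]+[z,F_z]=0
\]
holds for all matrices $x,y,z$, so $(F_x,F_y,F_z)$ is a section of this bundle. Locally, the
first three relations thus amount to $2d^2+1$ equations. Where they hold, $\Omega$ is scalar
by Lemma~\ref{lem-casimir}, so the last relation adds only one equation, its trace. By
Krull's theorem, every component of $\mathcal R$ has dimension at least
\[
(3d^2+4)-(2d^2+2)=d^2+2.
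\]

The shadow map $\mathcal R\to\cZ$ is regular, and its image misses $\cA$. Each fiber is a
finite union of $PGL_d$-orbits, so it has dimension at most $d^2-1$. A component of
$\mathcal R$ through $\rho$ therefore maps onto an infinite irreducible subset of
$\cZ\setminus\cA$ containing $\zeta$.
\end{proof}

\subsection{Raising and lowering operators}

Let $V$ be a representation in which each $p_i$ acts as a scalar $w_i$. For
$\sigma\in\cx^\times$, let $V(\sigma)=V(\sigma^{-1})$ be the eigenspace of $x$ with
eigenvalue $[\sigma]$. For $u\in\cx^\times\setminus\{\pm1\}$, define
\[
K(u)=t^{-1}z-tuy+k(u),\qquad k(u)=\frac{c_y+uc_z}{u-u^{-1}}.
\]

\begin{lemma}\label{lem-ladder}
The operator $K(u^{-1})$ maps $V(t^{-1}u)$ to $V(tu)$, and $K(u)K(u^{-1})$ acts on
$V(t^{-1}u)$ as the scalar $-P_w([u])/(u-u^{-1})^2$.
\end{lemma}

\begin{proof}
Let $\lambda=[t^{-1}u]$, $\lambda'=[tu]$, and suppose $xv=\lambda v$. The relations
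$F_z=F_y=0$ give
\begin{align*}
xyv&=t^{-2}\lambda yv+t^{-1}(t^2-t^{-2})zv+t^{-1}(t-t^{-1})c_zv,\\
xzv&=t^{2}\lambda zv-t(t^2-t^{-2})yv-t(t-t^{-1})c_yv.
\end{align*}
Since $\lambda'-\lambda=(t-t^{-1})(u-u^{-1})$, it follows that
\[
(x-\lambda')(t^{-1}z-tu^{-1}y)v=-(t-t^{-1})(c_y+u^{-1}c_z)v=(\lambda'-\lambda)k(u^{-1})v.
\]
This says that $(x-\lambda')K(u^{-1})v=0$.

Next, $k(u)+k(u^{-1})=c_z$ and $u^{-1}k(u)+uk(u^{-1})=-c_y$. Hence
\[
K(u)K(u^{-1})=t^2y^2+t^{-2}z^2-(uyz+u^{-1}zy)+tc_yy+t^{-1}c_zz+k(u)k(u^{-1}).
\]
The relation $F_x=0$ gives
$uyz+u^{-1}zy=t\lambda yz-tu^{-1}\bigl((t^2-t^{-2})x+(t-t^{-1})c_x\bigr)$. We also have
\[
\Omega'=t^2y^2+t^{-2}z^2+t^2x^2-tyzx+tc_yy+t^{-1}c_zz+tc_xx=[t]^2-\gamma .
\]
So $K(u)K(u^{-1})-k(u)k(u^{-1})$ multiplies $v$ by
\[
[t]^2-\gamma-t^2\lambda^2-tc_x\lambda+tu^{-1}\bigl((t^2-t^{-2})\lambda+(t-t^{-1})c_x\bigr)
=-([u]^2+c_x[u]+\gamma-4).
\]
Finally, $k(u)k(u^{-1})=-(c_y^2+[u]c_yc_z+c_z^2)/([u]^2-4)$, and the claim follows from
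\eqref{eq-P}.
\end{proof}

For the rest of the section, fix $w$ and a number $m\in\cx^\times$ with $m^2\ne1$. Choose
$u$ with $(-u)^N=m$, and put $u_i=t^{2i}u$ for $i\in\ints/N$. The numbers $-u_i$ are the
$N$-th roots of $m$, and $u_iu_j\ne1$ for all $i,j$.

Let $V$ be any irreducible representation whose shadow has this $w$ and has $A_x=-[m]$. As
$(-t)^N=-\epsilon^2$, the polynomial $\epsilon^2T_N+[m]$ has the $N$ distinct roots
$[t^{-1}u_i]$. It annihilates $x$, so
\[
V=\bigoplus_{i\in\ints/N}V_i,\qquad V_i=V(t^{-1}u_i)=V(tu_{i-1}).
\]
Define operators $R$ and $L$ on $V$ by $R=K(u_i^{-1})$ and $L=K(u_{i-1})$ on $V_i$. By
Lemma~\ref{lem-ladder}, applied to $u_i$ and to $u_i^{-1}$, the operator $R$ raises the
index by one, $L$ lowers it by one, and
\begin{equation}\label{eq-nu}
LR|_{V_i}=\nu_i,\qquad RL|_{V_{i+1}}=\nu_i,\qquad
\nu_i:=-\frac{P_w([u_i])}{(u_i-u_i^{-1})^2}.
\end{equation}
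Note that $\nu_i=0$ exactly when $-u_i$ occurs in the list of $w$. Solving for $y$ and $z$,
we find that on $V_i$
\begin{equation}\label{eq-yz}
y=a_i(R-L)+\text{const},\qquad z=a_i(u_iR-u_{i-1}^{-1}L)+\text{const},
\end{equation}
where $a_i^{-1}=t(u_{i-1}-u_i^{-1})$. The constants depend on $w,u,i$, but not on $V$.

\begin{lemma}\label{lem-center}
The shadow of $V$ is centered if and only if $R^N=L^N=0$.
\end{lemma}

\begin{proof}
Use \eqref{eq-yz} to expand $T_N(y)$ and $T_N(z)$ on $V_i$ into words of length at most $N$
in $R$ and $L$. Both operators are scalars, so only the words that return to $V_i$
contribute. These are $R^N$, $L^N$, and the words with equally many of each letter. By
\eqref{eq-nu}, a word of the last kind acts as a product of some $\nu_j$. Thus on $V_i$,
\[
T_N(y)=a\bigl(R^N+(-1)^NL^N\bigr)+f_i,\qquad
T_N(z)=a\bigl(bR^N+(-1)^Nb^{-1}L^N\bigr)+g_i,
\]
where $a=\prod_ja_j$, $b=\prod_ju_j$, and the scalars $f_i,g_i$ do not depend on $V$. Since
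$b^2=m^2\ne1$, we can solve these equations. We obtain invertible affine maps
$\varphi_i:\cx^2\to\cx^2$, independent of $V$, such that $R^N$ and $L^N$ act on $V_i$ by the
pair of scalars $\varphi_i(A_y,A_z)$.

It remains to show that $\varphi_i$ sends the center of the conic $\mathcal C$ given by
$G=0$ to the origin. If some $V_j$ is zero, then $R^N=L^N=0$, so the shadow of $V$ is one of
the finitely many points $\varphi_i^{-1}(0,0)$. Every point of $\mathcal C$ is the shadow of
some $V$. Hence all but finitely many points of $\mathcal C$ come from representations in
which every $V_i$ is nonzero. Because $L^NR^N=\prod_j\nu_j$, the map $\varphi_i$ sends these
points into the conic
\[
\textstyle\{(\xi_1,\xi_2)\in\cx^2\mid\xi_1\xi_2=\prod_j\nu_j\}.
\]
The conic $\mathcal C$ is reduced, as its quadratic part is nondegenerate. So $\varphi_i$
identifies the equations of the two conics up to a scalar, and it matches their centers.
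\end{proof}

\subsection{Dimensions of irreducible representations}

\begin{proposition}\label{prop-generic}
Suppose $\zeta\in\cZ$ has $A_x\ne\pm2$. Then $\zeta\notin\cA$ if and only if $\zeta\in\cB$.
\end{proposition}

\begin{proof}
Let $V$ be an irreducible representation with shadow $\zeta$, and use the notation above. By
Lemma~\ref{lem-list}, $\zeta\in\cB$ if and only if $\zeta$ is centered and $\nu_i=0$ for at
least two indices $i\in\ints/N$. We show that this is also the condition for $\dim V<N$.

If $\zeta$ is not centered, then $R^N$ or $L^N$ is nonzero by Lemma~\ref{lem-center}. So
every $V_i$ is nonzero, and $\dim V\ge N$.

If $\zeta$ is centered, then $R^N=L^N=0$. Choose a nonzero vector $v$ in some $V_j$ with
$Lv=0$. By \eqref{eq-nu},
\[
\nu_{j-1}=0,\qquad LR^kv=\nu_{j+k-1}R^{k-1}v\quad(k\ge1).
\]
By \eqref{eq-yz}, the vectors $v,Rv,\dots,R^{N-1}v$ span a subrepresentation, so the nonzero
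ones form a basis of $V$. If $\dim V=k<N$, then $R^kv=0\ne R^{k-1}v$, which gives a second
zero $\nu_{j+k-1}=0$. Conversely, suppose $\nu_{j+k-1}=0$ with $0<k<N$. Then
$R^kv,\dots,R^{N-1}v$ span a subrepresentation that does not contain $v$. It must be zero,
so $\dim V\le k<N$.
\end{proof}

\section{Skein algebra of the one-punctured torus}

In this section $\Sigma=\ptorus$, so $D=n$. We apply the preceding sections with parameter
$\sqrt q$. For this parameter $t=q$, and the integer called $N$ there is $n$.

\subsection{Presentation and center}

By \cite{BP}, $\skein_q(\ptorus)$ is generated by three curves $x,y,z$ subject to
$F_x=F_y=F_z=0$, taken with $t=q$ and $c_x=c_y=c_z=0$. The peripheral curve is
$p=[q^2]-\Omega$. Comparing with \eqref{eq-pres} gives
\begin{equation}\label{eq-special}
\skein_q(\ptorus)/(p-w)\cong\skein_{\sqrt q}(\hsphere)/(p_1,\,p_2,\,p_3,\,p_4-[\eta]),
\qquad w=[\eta^2].
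\end{equation}

The monomials $x^iy^jz^k$ span $\skein_\epsilon(\ptorus)$, and such a monomial is
null-homologous mod $2$ exactly when $i\equiv j\equiv k\pmod 2$. So $X$ is generated by
$x,y,z$ if $n$ is odd, and by $x^2,y^2,z^2,p$ if $n$ is even. In both cases $\Phi(X)$ is
generated by $T_n(x),T_n(y),T_n(z),T_N(p)$, and $Z$ is obtained by adjoining $p$. Normalize
the coordinates by $A_\alpha=-(-q)^nT_n(\alpha)$, in agreement with the sphere.

By \eqref{eq-special} and Theorem~\ref{thm-general}, the slice of $\cZ$ at $w$ coincides
with the slice for the sphere at $(0,0,0,[\eta])$. Both algebras have PI degree $n$, so the
two slices have the same Azumaya points. Put $W=T_N(w)$ and $s=(-1)^N$. Substituting
$(0,0,0,[\eta])$ into $G$, we see that $\cZ$ and $\cX$ are defined by
\begin{equation}\label{eq-Gtorus}
G=\begin{cases}
A_x^2+A_y^2+A_z^2-A_xA_yA_z+W-2,&n=N\text{ odd},\\
(A_x+A_y+A_z+sW+4)^2-(A_x+2)(A_y+2)(A_z+2),&n=2N,
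\end{cases}
\end{equation}
with last coordinate $w$ and $W$ respectively.

\subsection{Azumaya loci}

\begin{theorem}\label{thm-torus}
For every root of unity $q$, a point of $\cZ$ is in the Azumaya locus of
$\skein_q(\ptorus)$ if and only if it is smooth. If $n\ge3$, the fully Azumaya locus is the
union of the smooth loci of the slices of $\cX$.
\end{theorem}

\begin{proof}
A point that is smooth in its slice is smooth in $\cZ$. It is also Azumaya, by
Proposition~\ref{prop-sing}(1) and Theorem~\ref{thm-sphere}. So let $\zeta$ be singular in
its slice. It is singular in $\cZ$ exactly when $\partial G/\partial w=0$. Regarded as a
point for the sphere, $\zeta$ lies in some $\cY_i(\omega)$ with $\omega^n=1$, where
\[
\eta_1^2=\eta_2^2=\eta_3^2=-1,\qquad w=[\eta_4^2],\qquad \mu_j=\eta_j^n.
\]
It fails to be Azumaya exactly when $i$ and $\omega$ can be chosen with $\omega\ne1$.

Suppose $n$ is odd. Since $-1$ is not an $n$-th root of unity, either $i=0$ and
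$w=[-\omega^2]$, or $i=4$ and $w=[\omega]$. In both cases \eqref{eq-Tprime} shows that
$\partial G/\partial w=T_N'(w)$ vanishes if and only if $\omega\ne1$.

Suppose $n=2N$, so that $\mu_1=\mu_2=\mu_3=s$. If $1\le i\le3$, then $\omega=-1$ and $\zeta$
is not Azumaya. By \eqref{eq-coord}, $(A_x,A_y,A_z)$ is a permutation of $(-2,-2,-sW)$. Both
terms of \eqref{eq-Gtorus} vanish to second order there, so $\zeta$ is singular. If $i=0$, or
if $i=4$ and $\mu_4=s$, then all the $\mu_j$ equal $s$. By \eqref{eq-coord},
$\zeta\in\cY_1(-1)$, which is the case just treated. The remaining case is $i=4$ and
$\mu_4=\omega^N=-s$. Then
\[
A_x=A_y=A_z=2,\qquad w=[\omega],\qquad W=-2s,\qquad
\frac{\partial G}{\partial w}=16s\,T_N'(w).
\]
Here $\omega\ne-1$ because $(-1)^N=s$. So by \eqref{eq-Tprime}, $\zeta$ is singular if and
only if $\omega\ne1$. This proves the first assertion.

Now let $n\ge3$. A point of $\cX$ that is smooth in its slice is fully Azumaya by the first
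paragraph. Let $\xi\in\cX$ be singular in its slice; we need a singular preimage. If $n$ is
even and $(A_x,A_y,A_z)$ is a permutation of $(-2,-2,-sW)$, every preimage is singular. In
the other cases above $W=\pm2$, and it suffices to find $w$ with $T_N(w)=W$ and
$T_N'(w)=0$. If $N\ge3$, take $w=[a]$, where $a^N=W/2$ and $a\ne\pm1$. If $N\le2$, then
$n=4$ and $W=-2s=-2$, and we take $w=0$.
\end{proof}

\begin{remark}\label{rem-small}
Theorem~\ref{thm-main}(2) fails when $D\le2$. If $D=1$, every point is Azumaya, but some
slices are singular. For $\ptorus$ with $n=2$ we have $\cZ=\cX$, and the point
$A_x=A_y=A_z=W=2$ is singular in its slice but smooth in $\cZ$. For $\hsphere$ with $N=2$,
take a character with $r(p_1)=-I$ and generic $W_2,W_3,W_4$. Its preimages have
$\eta_1=\pm1$, so they lie in $\cY_1(1)$ and not in $\cB$.
\end{remark}

\end{document}
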